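\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\E{{\mathbb E}}\def\F{{\mathbb F}}
\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\II{{\mathbb I}}
\def\Zb{\overline{\Z}}\def\G{\mathbf G}\def\HH{\mathbf H}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\Sp{{\rm Sp}}\def\GSp{{\rm GSp}}
\def\Sym{{\rm Sym}}\def\As{{\rm As}}\def\N{{\rm N}}
\def\tr{\operatorname{tr}}\def\Tr{\operatorname{Tr}}\def\ord{\operatorname{ord}}
\def\oo{\mathfrak o}\def\OO{\mathcal O}\def\cc{\mathfrak c}\def\rr{\mathfrak r}
\def\ww{{\sf w}}\def\bn{{\bf n}}\def\bm{{\bf m}}\def\bt{{\bf t}}
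\def\itPi{\mathit{\Pi}}\def\<{\langle}\def\>{\rangle}
\def\bp{\begin{pmatrix}}\def\ep{\end{pmatrix}}

\title{Integrality of critical values of triple product $L$-functions in the balanced case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
By results of Garrett--Harris and Chen, the normalized critical values of a triple product $L$-function of balanced weight over a totally real field are algebraic, and so are those of its twists by finite order characters. We prove that all these numbers become algebraic integers after multiplication by an explicit factor depending on the conductor of the twist and by one integer independent of the twist. There is no assumption on the cubic algebra, the level or the central character, and no ordinarity assumption. At a nearly ordinary prime we also construct the cyclotomic $p$-adic $L$-function, and use it to show that our exponent of the conductor cannot be lowered.
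\end{abstract}

\maketitle

\section{Introduction}

Garrett \cite{Gar} represented the triple product $L$-function of three elliptic newforms as an integral against a Siegel Eisenstein series of degree three. Piatetski-Shapiro--Rallis \cite{PSR} and Ikeda \cite{Ik1}, \cite{Ik2} extended the integral to cusp forms on $\GL_2$ over an \'etale cubic algebra. For balanced weights the Eisenstein series can be taken holomorphic, and this leads to the algebraicity of critical values. Over a totally real field, Garrett and Harris \cite{GH} proved algebraicity at the critical points far enough to the right, and Chen \cite{Ch1} at all critical points. For unbalanced weights see \cite{FM}, \cite{Ch4}, \cite{Ch3}, and for ratios of consecutive values see \cite{CCDR}.

Less is known about the denominators of these algebraic numbers. The model is the case of one newform $f$. There modular symbols \cite{Man} show that the critical values $c^jL(j,f\otimes\eta)/(2\pi i)^jG(\eta)\Omega_f^\pm$ have a common denominator, as $\eta$ runs over all Dirichlet characters and $c$ is the conductor of $\eta$. For three elliptic newforms, Mizumoto \cite{Miz} proved an integrality result for the untwisted values. B\"ocherer and Panchishkin \cite{BP} constructed admissible $p$-adic measures for three forms of equal weight. Hsieh and Yamana \cite{HY} constructed a four-variable $p$-adic $L$-function for three Hida families of square-free tame level, and announced extensions of it. The last two works concern one prime $p$ at a time and twists in the $p$-cyclotomic tower.

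We refine the theorem of Garrett--Harris and Chen, in its full generality, to an integrality theorem which is uniform in the twist and in the prime. For each character $\eta$ we construct Eisenstein series whose restrictions to the Hilbert modular variety have a level independent of $\eta$. The $L$-value is then a fixed linear combination of finitely many Fourier coefficients. The main task is to bound the denominators of these coefficients at the primes dividing the conductor, where the local sections are not supported in the big cell. We do this by a general estimate for ramified Siegel series.

\subsection{Main results}
\subsubsection{Integrality}
Let $\F$ be a totally real field of degree $d$, with set of real places $S_\infty$, and $\E$ a totally real \'etale cubic $\F$-algebra. Let $\itPi$ be a cohomological cuspidal automorphic representation of $\GL_2(\A_\E)$, with central character $\omega_\itPi$ and weight $\kappa_w\geq2$ at each real place $w$ of $\E$. Put $\omega=\omega_\itPi\vert_{\A_\F^\times}$, define $\ww\in\Z$ by $|\omega|=|\ |^\ww$, and put $k_v=\sum_{w\mid v}\kappa_w$ for $v\in S_\infty$. Then $k_v\equiv\ww\pmod 2$. We always assume the balanced condition
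\begin{equation}\label{E:bal}
k_v\geq 2\kappa_w+2\quad\text{for all $v\in S_\infty$ and $w\mid v$}.
\end{equation}
For a finite order Hecke character $\eta$ of $\F$, let $L(s,\itPi,\As\otimes\eta)$ be the twist by $\eta$ of the triple product (Asai cube) $L$-function, and $L^{(\infty)}$ its finite part. For $m\in\Z$, the point $m+\frac12$ is critical if and only if $|2m+\ww|\leq k_v-2\kappa_w-2$ for all $w\mid v$. Put
\begin{align*}
\Omega(\itPi)&=|D_\E/D_\F|^{1/2}\,(2\pi i)^{\sum_v(k_v+2\ww+2)}\,i^{d\ww}\,G(\omega)^2\,\Vert f_\itPi\Vert,\\
\mathcal L(m,\itPi,\eta)&=\frac{L^{(\infty)}(m+\frac12,\itPi,\As\otimes\eta)}{(2\pi i)^{4dm}\,G(\eta)^4\,\Omega(\itPi)}.
\end{align*}
Here $D_\E,D_\F$ are the discriminants, $G$ is the Gauss sum, and $\Vert f_\itPi\Vert$ is the Petersson norm of the newform for the Tamagawa measure, as in \cite{Ch1}. The following is \cite[Theorem 1.2]{Ch1}, applied to the twist of $\itPi$ by a finite order extension of $\eta$ to $\A_\E^\times$ and combined with the period relation in \cite[\S\,4.1]{Ch1}.

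\begin{thm}[Garrett--Harris, Chen]\label{T:Chen}
Let $m+\frac12$ be critical. Then $\mathcal L(m,\itPi,\eta)$ is algebraic, and $\sigma(\mathcal L(m,\itPi,\eta))=\mathcal L(m,{}^\sigma\!\itPi,{}^\sigma\eta)$ for all $\sigma\in{\rm Aut}(\C)$.
\end{thm}

Let $\Zb\subset\C$ be the ring of algebraic integers. Let $\cc_\eta$ be the conductor of $\eta$, let $\rr_\eta$ be the product of the primes dividing it, and let $\mathbf N$ denote the absolute norm. With $\iota_v$ the embedding attached to $v$, put
\[
h_v(m)=k_v+4m+2\ww-1,\qquad \cc_\eta^{h(m)}=\prod_{v\in S_\infty}\iota_v(\cc_\eta)^{h_v(m)}\,\Zb.
\]
The integer $h_v(m)$ is the sum of the arguments of the four gamma factors at $v$. Our main result is the following.

\begin{thm}\label{T:main}
There is an integer $D\geq1$, depending only on $\itPi$, such that
\[
D\cdot\mathbf N(\rr_\eta)^3\cdot\cc_\eta^{h(m)}\cdot\mathcal L(m,\itPi,\eta)\subset\Zb
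\]
for every critical point $m+\frac12$ and every finite order Hecke character $\eta$ of $\F$.
\end{thm}

In particular, $\mathcal L(m,\itPi,\eta)$ is integral away from $D\,\mathbf N(\cc_\eta)$, and at each fixed prime the denominators of $\cc_\eta^{h(m)}\mathcal L(m,\itPi,\eta)$ are bounded. For example, if $\F=\Q$ and $\itPi$ comes from a modular elliptic curve over a totally real cubic field, then $D\,{\rm rad}(c)^3c^5\mathcal L(0,\itPi,\eta)$ is an algebraic integer for every Dirichlet character $\eta$ of every conductor $c$.

\subsubsection{$p$-adic $L$-functions and optimality}
Fix any prime $p$ and an isomorphism $\C\simeq\overline\Q_p$. Write $\N=\N_{\E/\F}$ and $y^\flat=\N(y)/y^2$. For a finite place $v$, let $\OO_v$ be the maximal order of $\E_v$. We call a character $\mu$ of $\E_v^\times$ a \emph{refinement} of $\itPi_v$ if the Kirillov model of $\itPi_v$ contains $\mu\,|\N|^{1/2}\,\II_{\OO_v}$. For a character $\chi$ of $\F_v^\times$ we then put
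\begin{equation}\label{E:gamma}
\mu'(y)=\omega_\itPi(y)\mu(y^\flat),\qquad
\gamma_\mu(\chi)=\gamma(\tfrac12,\chi\cdot\mu\vert_{\F_v^\times},\psi_v)\,\gamma(\tfrac12,(\chi\circ\N)\mu',\psi_v\circ\tr_{\E/\F}).
\end{equation}
The product is regarded as a rational function of the unramified twist of $\chi$. We say that $\itPi$ is \emph{nearly ordinary} at $p$ if there are refinements $\mu_v$ for all $v\mid p$ such that
\begin{equation}\label{E:ord}
p^{\sum_{v\in S_\infty}(k_v+\ww-3)/2}\prod_{v\mid p}\mu_v(p)\quad\text{is a $p$-adic unit}.
\end{equation}
Let $\mathcal G_p$ be the Galois group of the maximal abelian extension of $\F$ unramified outside $p\infty$. If $\eta$ is unramified outside $p\infty$ and $\chi=\eta|\ |^m$, then $\hat\chi(x)=\chi(x)\N_{\F/\Q}(x_\infty)^{-m}\N_{\F/\Q}(x_p)^m$ is a $p$-adic character of $\mathcal G_p$.

\begin{thm}\label{T:measure}
Assume that $\itPi$ is nearly ordinary at $p$. There is a unique bounded measure $\boldsymbol\mu$ on $\mathcal G_p$ such that
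\[
\int_{\mathcal G_p}\hat\chi\,d\boldsymbol\mu=\prod_{v\mid p}\frac{\gamma_{\mu_v}(\chi_v)^{-1}}{L(\frac12,\itPi_v,\As\otimes\chi_v)}\cdot\frac{L(m+\frac12,\itPi,\As\otimes\eta)}{\pi^{3d}\,\Vert f_\itPi\Vert}
\]
for all such $\chi=\eta|\ |^m$ with $m+\frac12$ critical and $2m+\ww\geq0$. It takes values in a complete discretely valued field.
\end{thm}

The factors at $p$ have the shape predicted by Coates and Perrin-Riou \cite{CPR}, and no Euler factor away from $p$ is removed.

\begin{cor}\label{C:sharp}
Assume that $\itPi$ is nearly ordinary at $p$ and that $k_v\geq2\kappa_w+4$ for all $w\mid v$. Let $m+\frac12$ be critical with $2m+\ww\geq0$. For all but finitely many finite order characters $\eta$ of the cyclotomic $\Z_p$-extension of $\F$, the ideal $\cc_\eta^{h(m)}\mathcal L(m,\itPi,\eta)$ is non-zero, and its $p$-adic valuation is bounded independently of $\eta$. Hence none of the exponents $h_v(m)$ in Theorem \ref{T:main} can be lowered, whatever power of $\mathbf N(\rr_\eta)$ is allowed.
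\end{cor}

\begin{rmk}
We do not know whether the factor $\mathbf N(\rr_\eta)^3$ can be omitted from Theorem \ref{T:main}, and we do not make $D$ explicit. We prove nothing for unbalanced weights.
\end{rmk}

In \S\,\ref{S:Eis} we study the Fourier coefficients of Siegel Eisenstein series, and in \S\,\ref{S:triple} we recall Garrett's integral. The main results are proved in \S\,\ref{S:proof}, subject to three local propositions which are proved in \S\,\ref{S:local}. Several ideas are borrowed. The use of an auxiliary place to remove the singular Fourier coefficients comes from \cite{Ch1}, where it is credited to Shimura. Sections whose Fourier transform is a character of the off-diagonal entries appear in \cite{BP} and \cite{HY}. Our sections at the conductor are an analogue of Birch's lemma for modular symbols.

\subsection{Notation}
Let $\psi$ be the standard additive character of $\F\backslash\A_\F$, with $\psi_v(x)=e^{2\pi ix}$ for real $v$, and write $\tr=\tr_{\E/\F}$. Additive measures are self-dual, $d^\times a=da/|a|$ on $\F_v^\times$, and $d^\times y=dy/|\N y|$ on $\E_v^\times$. Right translation is denoted by $\rho$. At a finite place we write $\oo,\varpi,q$ for the integers, a uniformizer and the residue cardinality of $\F_v$, and $\OO=\OO_v$. The dual of a fractional ideal $\mathfrak a$ of $\E_v$ under $\psi_v\circ\tr$ is $\mathfrak a^\vee$. A finite place $v$ is \emph{good} if $v\nmid2$ and $\E_v/\F_v$, $\psi_v$, $\itPi_v$ are unramified. Every $\itPi_v$ is essentially tempered \cite{Bla}.

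We have $G(\eta)=|D_\F|^{-1/2}\prod_{v\nmid\infty}G_v(\eta)$, where $G_v(\eta)=\varepsilon(0,\eta_v,\psi_v)$. If $\eta_v$ has conductor exponent $n$ and $\psi_v$ is unramified, then
\begin{equation}\label{E:Gauss}
G_v(\eta)G_v(\eta^{-1})=\pm q^n,\qquad q^{\lfloor n/2\rfloor}\mid G_v(\eta)\mid q^{\lceil n/2\rceil}\quad\text{in }\Zb.
\end{equation}
For ramified $\psi_v$ the same holds up to fixed powers of $q^{1/2}$.

A subset of $\C$ is \emph{bounded} if it lies in a finitely generated $\Zb$-module. Sums and products of two bounded sets are bounded. A bounded set of algebraic numbers has a common denominator, as one sees by applying a $\overline\Q$-linear retraction $\C\to\overline\Q$.

Except in \S\,\ref{SS:left}, $m+\frac12$ is a critical point with $2m+\ww\geq0$, and
\[
\chi=\eta|\ |^m,\qquad \ell=2m+\ww+2\geq2,\qquad \xi=\omega\chi^2|\ |^2,\qquad\vartheta=\omega\chi^3|\ |^3.
\]
Thus $\xi|\ |^{-\ell}$ has finite order, and $\xi_v(x)=x^\ell$ for real $v$. For $w\mid v\in S_\infty$ put $r_w=\frac12(k_v-2\kappa_w-\ell)\in\Z_{\geq0}$ and $r_v=\sum_{w\mid v}r_w$. Then
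\begin{equation}\label{E:h}
2r_v=k_v-3\ell,\qquad h_v(m)=2r_v+5\ell-5.
\end{equation}

\section{Holomorphic Siegel Eisenstein series}\label{S:Eis}

\subsection{Degenerate principal series representations}
Let $\HH\simeq\GSp_6$ be the similitude group of the form $\tr(x_1y_2-x_2y_1)$ on $\E^2$, with similitude character $\nu$. Its elements are $2\times2$ matrices over ${\rm End}_\F(\E)$, and it contains
\[
\G=\{g\in{\rm R}_{\E/\F}\GL_2\mid\det g\in\GL_1\}.
\]
Let $\Sym$ be the space of endomorphisms of $\E$ which are self-adjoint for the trace form, and $\Tr$ the trace of an endomorphism. For $x\in\Sym$ and $a,u\in\E^\times$ put
\[
\bn(x)=\bp1&x\\0&1\ep,\quad\bn^-(x)=\bp1&0\\x&1\ep,\quad\bt(a)=\bp a&0\\0&1\ep,\quad\bm(u)=\bp u&0\\0&u^{-1}\ep,\quad J=\bp0&-1\\1&0\ep.
\]
Over $\overline\F$, the space $\Sym$ consists of the symmetric $3\times3$ matrices and $\E$ of the diagonal ones. Put
\[
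\<y\>=\bp0&y_3&y_2\\y_3&0&y_1\\y_2&y_1&0\ep,\qquad[u]=(u_iu_j)_{i,j}=u^2+\<u^\sharp\>,\qquad u^\sharp=\N(u)/u.
\]
These maps commute with permutations of the indices, so they are defined over $\F$. We use the coordinates $x=z+\<y\>$ and $B=\beta+\frac12\<b\>$ on $\Sym$, and the measure $dx=dz\,dy$. Then
\begin{equation}\label{E:det}
\Tr(Bx)=\tr(\beta z+by),\qquad4\det B=\N(b)-\tr(\beta b^2)+4\N(\beta).
\end{equation}
At a good place, a basis of $\OO$ and its dual basis identify $\HH$ with $\GSp_6$ over $\oo$, and $\Sym(\oo)=\OO+\<\OO\>$.

Let $P$ be the block upper triangular subgroup of $\HH$. Locally or globally, let $I(\chi)$ be the space of smooth $K$-finite functions with
\[
f\left(\bp*&*\\0&D\ep g\right)=\vartheta(\nu)\,\xi(\det D)^{-1}f(g),
\]
where $\nu$ is the similitude of the first factor. A section is a family $f^{(s)}\in I(\chi|\ |^s)$. It is \emph{flat} if its restriction to the maximal compact subgroup is independent of $s$. Let $v$ be finite. For $\det B\neq0$ put
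\[
A_B(f)=\int_{\Sym(\F_v)}f(J\bn(x))\psi_v(-\Tr Bx)\,dx,\qquad A_B^*(f)=|\det B|^{2-\ell}A_B(f).
\]
The integral is defined by analytic continuation from ${\rm Re}(s)\gg0$. For $g={\rm diag}(u,\nu/u)\in\G(\F_v)$, a change of variables gives
\begin{equation}\label{E:torus}
A_B(\rho(g)f)=\vartheta(\nu)\,\xi(\N u)^{-1}|\N u|^4|\nu|^{-6}A_{uBu/\nu}(f).
\end{equation}
For $\Phi\in C_c^\infty(\Sym(\F_v))$, let $f_\Phi$ be the section supported in $PJP$ with $f_\Phi(J\bn(x))=\Phi(x)$. Then $A_B(f_\Phi)$ is the Fourier transform $\widehat\Phi(B)$. We call $f_\Phi$ \emph{regular} if $\det B\neq0$ on the support of $\widehat\Phi$.

\subsection{Denominators of local Fourier coefficients}
If $v$ is good and $\chi_v$ is unramified, let $f_\circ$ be the spherical section with $f_\circ(1)=L(0,\xi_v)L(-2,\xi_v^2)$.

\begin{lemma}\label{L:sph}
We have $A_B(f_\circ)=0$ unless $B\in\Sym(\oo)$. In that case $A_B(f_\circ)$ is a polynomial in $Y=q^2\xi(\varpi)$ with integer coefficients, of degree at most $\ord\det B$. In particular $A_B^*(f_\circ)\in\Zb$.
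\end{lemma}

\begin{proof}
It suffices to treat $\xi=|\ |^j$ for large integers $j$. Then $A_B(f_\circ)/f_\circ(1)$ is the density of representations of the lattice $L$ with Gram matrix $B$ by the split unimodular lattice of rank $2j$. Sorting the representations by their saturation expresses it as a sum over the integral lattices $L'\supset L$ (see \cite[\S\S\,1.3, 5.6]{Kit} and \cite{CY}). The term of $L'$ is $Y^{2\,{\rm length}(L'/L)}$ times the primitive density of $L'$. The latter is $f_\circ(1)^{-1}$ times
\[
1,\qquad1\pm Y,\qquad1-Y^2,\qquad(1-Y^2)(1+qY),
\]
according as the radical of $L'/\varpi L'$ has dimension $t=0,1,2,3$. Finally $t+2\,{\rm length}(L'/L)\leq\ord\det B$. For the last assertion, note that $Y$ is $q^{2-\ell}$ times a root of unity.
\end{proof}

In the next lemma $v$ is any finite place. We use matrix coordinates on $\GSp_6$, an unramified additive character, and the measure with ${\rm vol}(\Sym_3(\oo))=1$. At a good place this agrees with the above. At other places it changes $\det B$ and the measure by fixed constants. Let $\Gamma(j)\subset\Sp_6(\oo)$ be the principal congruence subgroup of level $\varpi^j$.

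\begin{lemma}\label{L:key}
Let $n\geq1$, and suppose that $\xi$ is trivial on $1+\varpi^n\oo$. Let $f^{(s)}$ be a flat section such that, for each $k\in\Sp_6(\oo)$, the function $\gamma\mapsto f(k\gamma)$ is a multiple of a character of $\Gamma(\lceil n/2\rceil)/\Gamma(n)$. Let $M$ be the $\Zb$-module generated by the values of $f$ on $\Sp_6(\oo)$. Then
\[
A_B(f^{(s)})=\sum_{0\leq j\leq\ord\det(2B)+3n}c_j\,q^{j(2-\ell-2s)},\qquad c_j\in q^{-3n-3}M.
\]
\end{lemma}

\begin{proof}
We cut $\Sym_3(\F_v)$ into cosets of lattices on which the integrand is a multiple of an additive character. Let $x\in\Sym_3(\F_v)$. A change of basis in $\GL_3(\oo)$ preserves the hypothesis. So we may assume that $x$ is block diagonal, with blocks $\varpi^{-e}\cdot(\text{unimodular})$ in decreasing order of $e>0$, followed by an integral block. Let $j_i$ be the exponent $e$ attached to the $i$-th basis vector, with $j_i=0$ in the last block. Put $j=j_1+j_2+j_3$, $\oo'=\oo[\varpi^{1/2}]$, $a={\rm diag}(\varpi^{j_i/2})$, and
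\[
\Lambda_x=\{z\in\Sym_3(\F_v)\mid aza\equiv0\bmod\varpi^{n/2}\}.
\]
With $L=\oo'^3$ and $L_x=\{u\in L\mid xu\in L\}=a^2L$, we have $aL=\sum_{i\in\Z}(\varpi^{i/2}L\cap\varpi^{-i/2}L_x)$. So $\Lambda_x$ does not depend on the basis. For $z\in\Lambda_x$, completing squares block by block brings $x+z$ to the same form as $x$, with the same exponents. This is done by a matrix $g\in\GL_3(\oo)$ with $a^{-1}ga\in\GL_3(\oo')$. Hence $\Lambda_{x+z}=\Lambda_x$, and the cosets $x+\Lambda_x$ form a partition. There are finitely many of them for each $j$. Moreover
\begin{equation}\label{E:vol}
{\rm vol}(\Lambda_x)=\prod_{i\leq i'}q^{-\lceil(n-j_i-j_{i'})/2\rceil}\in q^{2j-3n-3}\Z.
\end{equation}

Write $X=x+z$ as a $2\times2$ block matrix, with $X_{22}$ in the position of the integral block. For a partial Weyl element $w_0\in\Sp_6(\oo)$ we have
\[
f^{(s)}(J\bn(X))=\frac{f(J\bn(X')w_0)}{\xi(\det X_{11})|\det X_{11}|^{2s}},\qquad
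X'=\bp-X_{11}^{-1}&X_{11}^{-1}X_{12}\\X_{21}X_{11}^{-1}&X_{22}-X_{21}X_{11}^{-1}X_{12}\ep.
\]
The upper left block of $axa$ is unimodular, so we can expand in powers of $aza$. This shows that $X'$ is integral and $|\det X_{11}|=q^j$. It also shows that $X'(z)-X'(0)$ and $\det X_{11}/\det x_{11}-1$ are divisible by $\varpi^{n/2}$ and are linear in $z$ modulo $\varpi^n$. Since they are defined over $\F_v$, they are divisible by $\varpi^{\lceil n/2\rceil}$. For the same reason they vanish modulo $\varpi^n$ on the sublattice $\Lambda'\subset\Lambda_x$ where $aza\equiv0\bmod\varpi^{n-1/2}$.

By the hypothesis, $z\mapsto f^{(s)}(J\bn(x+z))$ is therefore the product of $q^{-j(\ell+2s)}$, an element of $M$, and a character of $\Lambda_x/\Lambda'$. By \eqref{E:vol}, the coset contributes $q^{j(2-\ell-2s)}$ times an element of $q^{-3n-3}M$. The contribution is zero unless $\psi(\Tr Bz)=1$ on $\Lambda'$. In that case $\varpi^na^{-1}(2B)a^{-1}$ is integral, so $j\leq\ord\det(2B)+3n$.
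\end{proof}

\subsection{Siegel Eisenstein series}\label{SS:Eis}
Let $v$ be real. Write $\kappa_i,r_i$ for $\kappa_w,r_w$ at the three places above $v$, and $r=r_v$. Let $Q_v$ be the polynomial on $\Sym_3(\R)$ with the following properties:
\begin{itemize}
\item evaluated on the Gram matrix of $x_1,x_2,x_3\in\R^{2\ell}$, it is harmonic and homogeneous of degree $\kappa_i-\ell$ in $x_i$;
\item $Q_v(\frac12\<b\>)=b_1^{r_1}b_2^{r_2}b_3^{r_3}$.
\end{itemize}
It is homogeneous of degree $r$. It is a higher spherical polynomial in the sense of \cite{IZ}, and we construct it in \S\,\ref{SS:arch}. Let $\mathcal D_v$ be the constant coefficient differential operator which multiplies $e^{2\pi i\Tr BZ}$ by $Q_v(B)$. By Ibukiyama's theorem \cite{Ibu}, $\mathcal D_v$ followed by restriction to diagonal $Z$ intertwines the actions of $\SL_2(\R)^3$ on holomorphic functions in weight $\ell$ and in weight $(\kappa_1,\kappa_2,\kappa_3)$. We regard $\mathcal D_v$ as an element of the enveloping algebra of $\bn(\Sym_3(\R))$ and put $f_v^{(s)}=\rho(\mathcal D_v)f_\ell^{(s)}$, where
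\[
f_\ell^{(s)}\bp*&*\\C&D\ep=C_\ell\cdot\frac{\vartheta(\nu)|\nu|^{3s}}{\det(Ci+D)^\ell\,|\det(Ci+D)|^{2s}},\qquad C_\ell=\frac{(2\pi)^2\,\Gamma(\ell)\Gamma(2\ell-2)}{(-2\pi i)^{3\ell}}.
\]

For an open compact subgroup $K\subset\G(\A_{\F,f})$, let $\mathcal M(K)$ be the finite-dimensional space of holomorphic automorphic forms on $\G(\A_\F)$ of weight $(\kappa_w)$, level $K$ and character $\omega^{-1}$ on $\A_\F^\times$. For $a\in\A_{\F,f}^\times$, the restriction of such a form to $\bt(a)\SL_2(\E\otimes\R)$ is a classical Hilbert modular form. We denote its $\beta$-th Fourier coefficient by $c(\beta,a)$. By strong approximation for $\SL_2$, the functionals $c(\beta,a)$ span the dual of $\mathcal M(K)$. This remains true if we require $a_v=1$ for $v\mid p$.

\begin{prop}\label{P:Eis}
Let $f^{(s)}=\bigotimes_vf_v^{(s)}$ have the archimedean components above. Assume that its finite components are rational in $q_v^{-s}$, holomorphic for ${\rm Re}(s)>-\frac12$, and almost all equal to $f_\circ$, and that one of them is a multiple of a regular section. Then the Siegel Eisenstein series of $f^{(s)}$ is holomorphic at $s=0$. The restriction $E(f)$ of its value to $\G(\A_\F)$ lies in $\mathcal M(K)$ for any $K$ fixing $f$, and has coefficients
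\begin{equation}\label{E:Fourier}
c(\beta,a)=\sum_B\ \prod_{v\in S_\infty}Q_v(B)\,\iota_v(4\det B)^{\ell-2}\prod_{v\nmid\infty}A_B(\rho(\bt(a_v))f_v).
\end{equation}
The sum is finite and runs over the totally positive definite $B=\beta+\frac12\<b\>$ with $b\in\E$.
\end{prop}

\begin{proof}
First take $f_\ell^{(s)}$ at the real places. By \cite[Proposition 2.6]{Ch1}, the Eisenstein series is then holomorphic at $s=0$, and its value is a holomorphic form of weight $\ell$. As in the proof given there, at points of $P(\A_\F)$ only non-singular $B$ contribute, and the coefficient is the product of the local integrals. By \cite[(4.34K), (4.35K)]{Shi} and the duplication formula, a real place contributes $(4\det B)^{\ell-2}e^{2\pi i\Tr BZ}$ if $B>0$, and zero otherwise. Now apply the operators $\mathcal D_v$.
\end{proof}

\section{Triple product $L$-functions}\label{S:triple}

\subsection{Garrett's integral representation}
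Let $U^0=\{\bn(z)\mid z\in\E,\ \tr z=0\}$, and let $z_\tau$ denote any element of $\E$ of trace $\tau$. The element $\delta=\bn^-([1])\bn(-z_1)$ represents the open $\G$-orbit on $P\backslash\HH$. Its stabilizer $R^0$ is generated by the scalars, $\bt(\GL_1)$ and $U^0$. For $f\in I(\chi_v)$ and $g\in\G(\F_v)$, put $f^\delta(g)=f(\delta g)$. This function is left $U^0$-invariant. Inspection of the lower block rows gives, for $a,c,\tau\in\F_v^\times$,
\begin{gather}
f^\delta(c\,\bt(a)g)=\omega(c)^{-1}\chi(a)|a|\,f^\delta(g),\qquad f^\delta(\bn(z_\tau)g)=\xi(\tau)^{-1}f(\bn^-([1]/\tau)g),\label{E:R0}\\
f^\delta(\bn(z_\tau)\bm(u)J\bn(z))=\xi(\N u/\tau)\,f(J\bn(z-[u]/\tau)).\label{E:cell}
\end{gather}
Conversely, let $v$ be finite. A smooth function on $U^0\backslash\G(\F_v)$ which satisfies the first relation of \eqref{E:R0} and has compact support modulo $R^0$ is $f^\delta$ for a unique $f$ supported on the open orbit.

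For $W$ in the Whittaker model of $\itPi_v$ with respect to $\psi_v\circ\tr$, put
\[
Z(W,f)=\int_{\F_v^\times U^0(\F_v)\backslash\G(\F_v)}W(g)f^\delta(g)\,dg.
\]
For $g=\bt(a)\bn(z_\tau)\bm(u)J\bn(z)$, the measure is $|a|^{-2}|\N u|^{-2}d^\times a\,d\tau\,d^\times u\,dz$ divided by the measure on the scalars. By temperedness, the integral for a holomorphic section converges absolutely when ${\rm Re}(s)>-\frac12$ (cf.\ \cite[Lemma 2.1]{Ik2}). If a cusp form $\varphi\in\itPi$ has Whittaker function $\prod_vW_v$, then by \cite[\S\,2 and Theorem 3.1]{PSR}
\begin{equation}\label{E:global}
\<\varphi,E(f^{(s)})\>=\prod_vZ(W_v,f_v^{(s)}),\qquad Z(W_v^\circ,f_\circ^{(s)})=\zeta_{\E_v}(2)^{-1}L(s+\tfrac12,\itPi_v,\As\otimes\chi_v).
\end{equation}
Here $\<\ ,\ \>$ is the integral of the product over $\A_\F^\times\G(\F)\backslash\G(\A_\F)$, and the first identity holds for ${\rm Re}(s)\gg0$. In the second, $v$ is good, $\chi_v$ is unramified, $W_v^\circ$ is spherical with $W_v^\circ(1)=1$, and $\zeta_{\E_v}(2)^{-1}$ is the volume of the image of $\G(\oo)$.

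The map $(\tau,u)\mapsto y=-u^\sharp/\tau$ identifies the quotient of $\F_v^\times\times\E_v^\times$ by the scalars with $\E_v^\times$, and $-[u]/\tau=y^\flat+\<y\>$. We insert \eqref{E:cell} and take $-a\tau$ as the new variable $a$. This gives
\begin{equation}\label{E:Z}
Z(W,f_\Phi)=\omega_v(-1)\iiint\Phi(z+y^\flat+\<y\>)\,\omega_\itPi(y)\chi(a\N y)\,\psi(-a)\,W(\bt(ay^\flat)J\bn(z))\,dz\,\frac{d^\times a}{|a|}\,d^\times y,
\end{equation}
with $z\in\E_v$, $a\in\F_v^\times$ and $y\in\E_v^\times$.

\subsection{Local factors}
We cannot discard the Euler factors at the bad places, because their denominators are unbounded as $\eta$ varies. The next proposition restores them.

\begin{prop}\label{P:test}
Let $v$ be finite, and fix $\chi_v$. There are Whittaker functions $W_1,W_2$ and sections $f_1^{(s)},f_2^{(s)}$, rational in $q^{-s}$ and holomorphic for ${\rm Re}(s)>-\frac12$, such that
\[
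Z(W_1,f_1^{(s)})+Z(W_2,f_2^{(s)})=L(s+\tfrac12,\itPi_v,\As\otimes\chi_v).
\]
Moreover, $A_B(f_i^{(s)})$ is a Laurent polynomial in $T=q^{(2-\ell-2s)/2}$. Its coefficients lie in a bounded set, and its exponents lie between $-C$ and $2\ord\det B+C$, where the set and the constant $C$ do not depend on $B$.
\end{prop}

\begin{proof}
Write $L(s)$ for the local factor in the statement, and $L'(s)=L(\frac12-s,\itPi_v^\vee,\As\otimes\chi_v^{-1})$. Call a section polynomial if it is a $\C[q^{\pm s}]$-combination of flat sections. Let $M^*$ be the normalized intertwining operator into $I(\chi_v|\ |^s)$ from the analogous space for $(\itPi_v^\vee,\chi_v^{-1}|\ |^{-s})$. We use four known facts, in which a monomial means a unit of $\C[q^{\pm s}]$.
\begin{itemize}
\item[(a)] There are $W$ and a polynomial section with zeta integral $1$ \cite[Proposition 3.3]{PSR}.
\item[(b)] $M^*$ multiplies zeta integrals by $L(s)/L'(s)$ times a monomial (\cite{PSR}, \cite{Ik1}, \cite{Ram}, \cite{Ch2}).
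\item[(c)] If $f'$ is polynomial, so is $L(2s,\xi_v)^{-1}L(4s-2,\xi_v^2)^{-1}M^*f'$ (\cite[\S\,4]{PSR}, \cite[\S\,1]{Ik2}).
\item[(d)] As the degree $3$ is odd, $A_B\circ M^*$ is a monomial times $A_B$ \cite{Ik3}.
\end{itemize}
By (a), and by (b) applied to (a) for the dual data, both $1$ and $L(s)/L'(s)$ are zeta integrals. By temperedness, $L(s)^{-1}$ and $L'(s)^{-1}$ are coprime in $\C[q^{\pm s}]$. So we obtain $L(s)$ with $f_1$ polynomial and $f_2=M^*f'$, where $f'$ is polynomial.

For a polynomial section, the assertion on $A_B$ follows from Lemma \ref{L:key} with $n$ large. By (c) it therefore holds for $R(T)A_B(f_2^{(s)})$, where $R$ is a monic divisor of $(T^2-\zeta q^2)(T^4-\zeta'q^2)$ for some roots of unity $\zeta,\zeta'$. By (d), $A_B(f_2^{(s)})$ is itself a Laurent polynomial. Exact division by a monic polynomial over $\Zb$ keeps the coefficients in the same $\Zb$-module, and does not enlarge the range of exponents.
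\end{proof}

\section{Proof of main results}\label{S:proof}

\subsection{Local data}
The following three propositions are proved in \S\,\ref{S:local}.

\begin{prop}\label{P:arch}
Let $v$ be real, and let $W_v\neq0$ be a Whittaker function of weight $(-\kappa_w)_{w\mid v}$. Then
\[
Z(W_v,f_v^{(0)})=c_v\,\chi_v(-1)\,L(m+\tfrac12,\itPi_v,\As),
\]
where $c_v\neq0$ is independent of $m$ and $\eta$.
\end{prop}

\begin{prop}\label{P:ram}
Let $v$ be finite. There are an integer $n_v\geq1$, an open compact subgroup $K_v\subset\G(\F_v)$, a Whittaker function $W_v$, a constant $c_v\neq0$, a lattice $\Lambda_v\subset\Sym(\F_v)$ and a finitely generated $\Zb$-module $M_v$ with the following property. Whenever $\eta_v$ has conductor exponent $n\geq n_v$, there is a $K_v$-invariant section $f^{(s)}$, a monomial in $q^{-s}$ times a flat section, such that
\begin{itemize}
\item[(1)] $Z(W_v,f^{(s)})=c_v\,\varepsilon(-s,\chi_v^{-1},\psi_v)$, and $L(s,\itPi_v,\As\otimes\chi_v)=1$;
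\item[(2)] $A_B(f^{(0)})=0$ unless $B\in\varpi^{-2n}\Lambda_v$, and $A_B^*(f^{(0)})\in q^{n(m-5\ell+6)-3}\,G_v(\eta)^3M_v$.
\end{itemize}
If $v$ is good, we can take
\[
n_v=1,\quad K_v=\G(\oo),\quad W_v=W_v^\circ,\quad c_v=\zeta_{\E_v}(2)^{-1},\quad\Lambda_v=\Sym(\oo),\quad M_v=\Zb.
\]
If $v$ is good, there is also a choice of the data for which the sections are regular.
\end{prop}

For a refinement $\mu$ of $\itPi_v$ and a fractional ideal $\mathfrak a$ of $\E_v$, let $W_{\mathfrak a}$ be the Whittaker function with $W_{\mathfrak a}(\bt(y)J)=\mu(y)|\N y|^{1/2}\II_{\mathfrak a}(y)$. Put $\lambda=(\chi_v\circ\N)\,\mu'\,|\N|^{1/2}$. For split $\E_v$, the next formula is essentially that of \cite[\S\,2]{HY} and \cite[Lemma 5.3]{Ch1}.

\begin{prop}\label{P:eigen}
Let $\widehat\Phi(\beta+\frac12\<b\>)=\II_{\mathfrak b}(\beta)\phi(b)$, with $\mathfrak b$ a fractional ideal and $\phi\in C_c^\infty(\E_v^\times)$. If $\mathfrak a$ is so large that $\bn^-(\mathfrak a^\vee)$ fixes the section $f_\Phi$, then
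\[
Z(W_{\mathfrak a},f_\Phi)=\chi_v(-1)\mu(-1)\,\gamma_\mu(\chi_v)^{-1}\int_{\E_v}\phi(b)\lambda(b)^{-1}db
\]
as rational functions of the unramified twist of $\chi_v$.
\end{prop}

By the convergence of the zeta integral, it follows that $\gamma_\mu(\chi_v)^{-1}$ is finite for $2m+\ww\geq0$. Next we find one auxiliary place which serves for all $m$ and $\eta$.

\begin{lemma}\label{L:aux}
There are infinitely many good places $v$ at which, for every $\chi_v$, the sections in Proposition \ref{P:test} can be taken to be $\C[q^{\pm s}]$-multiples of regular sections.
\end{lemma}

\begin{proof}
For three pairs $(\alpha_i,\alpha_i')$ put
\[
\Sigma=\{\alpha_1\alpha_2\alpha_3,\ \alpha_1'\alpha_2\alpha_3,\ \alpha_1\alpha_2'\alpha_3,\ \alpha_1\alpha_2\alpha_3'\},
\]
and define $\Sigma'$ by interchanging $\alpha_i$ and $\alpha_i'$ for all $i$. Let $\mathcal U\subset\GL_2^3$ be the set of triples whose eigenvalues can be labelled so that $\Sigma\cap\Sigma'=\emptyset$. It is Zariski open and stable under conjugation and scalars.

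Let $\widetilde\E$ be the splitting field of $\E/\F$. The three maps $\E\to\widetilde\E$ and the $l$-adic representations attached to $\itPi$ give a homomorphism ${\rm Gal}(\overline\F/\widetilde\E)\to\GL_2(\overline\Q_l)^3$. Its components are Hodge--Tate, with weights differing by $\kappa_w-1$, where $w$ runs over the places above one real place of $\F$ (see \cite{Ski}). The Hodge--Tate cocharacter takes values in the Zariski closure of the image \cite{Ser}. By \eqref{E:bal}, a sum $\sum_w\pm(\kappa_w-1)$ is positive if at least two signs are $+$, and negative otherwise. So the general value of this cocharacter lies in $\mathcal U$. Hence the image meets $\mathcal U$. By Chebotarev's theorem, there are infinitely many good places $v$, split in $\E$, whose Satake parameters satisfy $\Sigma\cap\Sigma'=\emptyset$.

At such a place, apply Proposition \ref{P:eigen} with $\mathfrak b=\varpi\OO$ and $\phi=\lambda\II_{\OO^\times}$. The section is regular by \eqref{E:det}. If $\chi_v$ is ramified, the zeta integral is a monomial and the local factor is $1$. Otherwise put $X=\chi_v(\varpi)q^{-s}$, and take the refinement $(\alpha_1,\alpha_2,\alpha_3)$. The quotient of the zeta integral by the local factor is then a non-zero constant times
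\[
\prod_{\alpha\in\Sigma'}(1-\alpha Xq^{-1/2})\prod_{\alpha\in\Sigma}(1-\alpha^{-1}X^{-1}q^{-1/2}),
\]
with multiplicities. The refinement $(\alpha_1',\alpha_2',\alpha_3')$ gives the same expression with $\Sigma$ and $\Sigma'$ interchanged. These sets are disjoint, and all their elements have the same absolute value. So the two Laurent polynomials are coprime, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
There are finitely many critical points, so we fix $m$. Write $\cc=\cc_\eta$ and $\rr=\rr_\eta$. By Theorem \ref{T:Chen}, it suffices to show that
\begin{equation}\label{E:goal}
\mathbf N(\rr)^3\,\cc^{h(m)}\,G(\eta)^{-4}\,L^{(\infty)}(m+\tfrac12,\itPi,\As\otimes\eta)
\end{equation}
stays in a bounded set as $\eta$ varies.

\subsubsection{Right-half critical values}
Assume $2m+\ww\geq0$. Let $S$ consist of the finite places which are not good, together with one place $v_0$ as in Lemma \ref{L:aux}. At the real places we use the data of Proposition \ref{P:arch}. At a finite place $v$, where $\eta_v$ has conductor exponent $n$, we choose the data as follows.
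\begin{itemize}
\item If $v\notin S$ and $n=0$, we take $W_v^\circ$ and $f_\circ$.
\item If $v\notin S$ and $n\geq1$, we take $W_v^\circ$ and the $\G(\oo)$-invariant section of Proposition \ref{P:ram}.
\item If $v\in S$ and $n\geq n_v$, we use Proposition \ref{P:ram}, with the regular choice at $v_0$.
\item If $v\in S$ and $n<n_v$, then $\chi_v=\chi_0|\ |^{s_0}$, where $\chi_0$ lies in a fixed finite set and $q^{s_0}$ is a root of unity. We take the two pairs $(W_i,f_i^{(s+s_0)})$ attached to $\chi_0$ by Proposition \ref{P:test}, or by Lemma \ref{L:aux} at $v_0$.
\end{itemize}
Taking tensor products, we get at most $2^{|S|}$ pairs $(\varphi,f^{(s)})$, and Proposition \ref{P:Eis} applies to each of them. As $\eta$ varies, the forms $\varphi$ lie in a fixed finite set, and all the sections are invariant under one open compact subgroup $K\subset\G(\A_{\F,f})$.

By \eqref{E:Gauss}, $\varepsilon(0,\chi_v^{-1},\psi_v)=\pm q^{n(m+1)}G_v(\eta)^{-1}$, up to a fixed factor when $\psi_v$ is ramified. We sum \eqref{E:global} over the pairs and continue to $s=0$. This gives
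\begin{equation}\label{E:pair}
\mathbf N(\cc)^{m+1}G(\eta)^{-1}L^{(\infty)}(m+\tfrac12,\itPi,\As\otimes\eta)=C_\eta\sum_{(\varphi,f)}\<\varphi,E(f)\>,
\end{equation}
with $C_\eta$ in a bounded set. On $\mathcal M(K)$, each functional $\<\varphi,\cdot\>$ is a fixed linear combination of finitely many $c(\beta,a)$. So we fix $(\beta,a)$ and estimate the terms of \eqref{E:Fourier}.

By the product formula and \eqref{E:torus}, the term of $B$ is a fixed number times a root of unity times
\[
\prod_{v\in S_\infty}Q_v(B)\prod_{v\nmid\infty}A^*_{a_vB}(f_v).
\]
It vanishes unless $B\in\cc^{-2}\Lambda$, for a fixed lattice $\Lambda\subset\Sym(\F)$. As $Q_v$ is homogeneous of degree $r_v$, the first product lies in $\prod_v\iota_v(\cc)^{-2r_v}$ times a bounded set. For the second product, we use Lemma \ref{L:sph} at the places of the first kind and Proposition \ref{P:ram}(2) at those of the second and third kinds. At the places of the fourth kind, $A_B^*(f_v)$ lies in a bounded set, by the bound on the exponents in Proposition \ref{P:test}. No constant is lost outside $S$. Hence there is a finitely generated $\Zb$-module $M$, independent of $\eta$, such that
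\[
c(\beta,a)\in\prod_{v\in S_\infty}\iota_v(\cc)^{-2r_v}\cdot\mathbf N(\cc)^{m-5\ell+6}\,\mathbf N(\rr)^{-3}\,G(\eta)^3\,M.
\]
Together with \eqref{E:pair} and \eqref{E:h}, this shows that \eqref{E:goal} is bounded.

\subsubsection{Left-half critical values}\label{SS:left}
Assume $2m+\ww<0$. By the functional equation (\cite{PSR}, \cite{Ram}, \cite{Ch2}; see \cite[\S\,3.2]{Ch1}), $L^{(\infty)}(m+\frac12,\itPi,\As\otimes\eta)$ is a constant independent of $\eta$ times
\[
\prod_{v\nmid\infty}\varepsilon(m+\tfrac12,\itPi_v,\As\otimes\eta_v,\psi_v)\cdot L^{(\infty)}(-m+\tfrac12,\itPi^\vee,\As\otimes\eta^{-1}).
\]
The Asai cube parameter has determinant $\omega^4$, up to a quadratic character. So at a good place, the $\varepsilon$-factor is a root of unity times $G_v(\eta)^8q^{-n(8m+4\ww+4)}$. At any other place, this holds up to a fixed constant when $n$ is large, by \cite[Lemme 4.16]{Del}. For the remaining $n$, both sides take finitely many values up to roots of unity. Now
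\[
G(\eta)^4G(\eta^{-1})^4=\mathbf N(\cc)^4,\qquad h_v(m)-8m-4\ww=k_v-4m-2\ww-1,
\]
and the last number is the exponent $h_v(-m)$ for $\itPi^\vee$. Thus \eqref{E:goal} is a bounded multiple of the same expression for $(-m,\itPi^\vee,\eta^{-1})$, which we have already treated. This proves Theorem \ref{T:main}.\qed

\subsection{Proof of Theorem \ref{T:measure}}
Choose $v_0\nmid p$, and add the places above $p$ to $S$. Away from $p$ we take the data as above. All $\chi_v$ are now unramified there, so at each such $v\in S$ one choice of $(W_i,f_i^{(s)})$ serves for all $m$ and $\eta$. For $v\mid p$ and $t\geq0$, let $f_{v,t}=f_\Phi$ with
\[
\widehat\Phi(\beta+\tfrac12\<b\>)=|p^t|_v^3\,\II_\OO(\beta)\,\lambda(b)\,\II_{p^{-t}\OO^\times}(b).
\]
By \eqref{E:torus}, the integral diagonal matrices in $\G(\F_v)$ act on $f_{v,t}$ by a character independent of $\chi$ and $t$. Let $T_0$ be its kernel, and choose $e$ so that $K_v=\bn(\OO^\vee)T_0\,\bn^-(p^e\OO)$ is a group. The section $f_{v,t}$ is a multiple of the average of $\rho(\bt(p^t))f_{v,0}$ over $\bn(\OO^\vee)$. If $t$ is large in terms of $\chi$, this translate is fixed by $T_0$ and $\bn^-(p^e\OO)$. Then $f_{v,t}$ is $K_v$-invariant.

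We take $W_v=W_{\mathfrak a}$ with $\mathfrak a^\vee=p^e\OO$. Let $\mathcal L_p(\chi)$ be the right side of the formula in the theorem. Note that $\prod_{v\mid p\infty}\chi_v(-1)=1$. So Propositions \ref{P:arch} and \ref{P:eigen} give $\mathcal L_p(\chi)=C\sum\<\varphi,E(f)\>$ for large $t$, where $C$, the forms $\varphi$ and the level are independent of $\chi$ and $t$. Hence $\mathcal L_p(\chi)$ is a fixed linear combination of finitely many sums \eqref{E:Fourier}, with $a_v=1$ for $v\mid p$.

In these sums $\beta$ is fixed, and every conjugate $b_w$ of $b$ has $p$-adic valuation $-t$. Therefore
\[
\prod_{v\in S_\infty}Q_v(B)\,\iota_v(4\det B)^{\ell-2}=(1+O(p^t))\prod_wb_w^{r_w+\ell-2},\qquad r_w+\ell-2=m+j_w,
\]
where $j_w=\frac12(k_v+\ww)-\kappa_w-1$. The product of this main term with the factors at $p$ is
\[
\hat\chi\big((\N b)_p\big)\cdot p^{-3dt}\prod_wb_w^{j_w}\prod_{v\mid p}\mu_v'(b)|\N b|_v^{1/2}.
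\]
The factor after $\hat\chi$ does not depend on $\chi$. Its valuation is $-t$ times that of \eqref{E:ord}, so it is a unit. By Lemma \ref{L:sph} and Proposition \ref{P:test}, the factors away from $p$ are Laurent polynomials in the numbers $\hat\chi(\varpi_v)$. Their coefficients are $p$-integral outside $S$, and $p$-adically bounded in $S$.

Thus $\mathcal L_p(\chi)=\int\hat\chi\,d\boldsymbol\mu_t+O(p^t)$ for large $t$. Here $\boldsymbol\mu_t$ is a finitely supported measure, independent of $\chi$, whose norm is bounded independently of $t$. Its values lie in the field generated over $\Q_p$ by finitely many fixed numbers and by roots of unity of order prime to $p$. This field is discretely valued. For one fixed $m$, the characters $\hat\chi$ already span a dense space of continuous functions. So the $\boldsymbol\mu_t$ converge weakly, and their limit is the unique measure with the required property.\qed

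\subsection{Proof of Corollary \ref{C:sharp}}
Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension. Twist $\boldsymbol\mu$ by $\widehat{|\ |^m}$ and push it forward to $\Gamma$. By hypothesis there is a critical point $m'+\frac12$ with $2m'+\ww\geq2$, and there the Euler product converges absolutely. The character $\widehat{|\ |^{m'-m}}$ is a character of $\Gamma$ times one of finite order. So the interpolation formula at $m'$, for a highly ramified twist, shows that the measure on $\Gamma$ is not zero. By the Weierstrass preparation theorem, its values at all but finitely many finite order characters $\eta$ are non-zero and have bounded valuation.

If $\eta$ has order $p^n$, then $\cc_\eta$ and the conductors of the characters in \eqref{E:gamma} differ from $(p^n)$ by ideals in a finite set. For large $n$ the local $L$-factors at $p$ are trivial. By \eqref{E:Gauss} and \eqref{E:ord},
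\[
\ord_p\prod_{v\mid p}\gamma_{\mu_v}(\chi_v)^{-1}=-n\ord_p\prod_{v\mid p}(\chi_v^4\omega_v\mu_v^2)(p)+O(1)=n\sum_{v\in S_\infty}(h_v(m)-2)+O(1).
\]
Up to $O(1)$, this is also the valuation of $\cc_\eta^{h(m)}G(\eta)^{-4}$. This proves the first assertion. The second follows, since $\rr_\eta$ divides $p$ and $\ord_p\iota_v(\cc_\eta)\to\infty$ for every $v$.\qed

\section{Computation of local zeta integrals}\label{S:local}

We fix a place $v$ and drop it from the notation.

\subsection{Proof of Proposition \ref{P:arch}}\label{SS:arch}
Put $n_i=\kappa_i-\ell=r-r_i$. Let $C_n^{\ell-1}$ be the Gegenbauer polynomial, and $(x)_n$ the rising factorial. Integrating over the unit sphere of $\R^{2\ell}$ with total mass one, put
\[
\widetilde Q(x_1,x_2,x_3)=\int\prod_i|x_i|^{n_i}C_{n_i}^{\ell-1}(x_i\cdot y/|x_i|)\,dy.
\]
This is a polynomial in the Gram matrix, harmonic of degree $n_i$ in $x_i$. For isotropic complex vectors $x_i$, only the leading coefficients $2^{n_i}(\ell-1)_{n_i}/n_i!$ survive, and Wick's formula evaluates the integral. When all $x_i$ equal one unit vector, it is Dougall's integral \cite[\S\,6.8]{AAR}. The results are
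\[
\widetilde Q(\tfrac12\<b\>)=\frac1{(\ell)_r}\prod_i\frac{(\ell-1)_{n_i}}{r_i!}\,b_i^{r_i},\qquad\widetilde Q([1])=\frac{(2\ell-2)_r}{(\ell)_r}\prod_i\frac{(\ell-1)_{r_i}}{r_i!}.
\]
So $Q$ is a multiple of $\widetilde Q$, and
\[
Q([1])=\frac{\Gamma(2\ell-2+r)}{\Gamma(2\ell-2)}\prod_i\frac{\Gamma(\ell-1+r_i)}{\Gamma(\kappa_i-1)}.
\]

The rest is the classical computation (cf.\ \cite{BSP}). On $\Sp_6(\R)$, the function $f_\ell^{(0)}(\delta g)$ corresponds to the holomorphic function $C_\ell\Tr([1]Z)^{-\ell}$. Hence on $\SL_2(\R)^3$, the function $f^\delta$ corresponds in weight $(\kappa_i)$ to
\[
C_\ell\,(-2\pi i)^{-r}(\ell)_r\,Q([1])\,(z_1+z_2+z_3)^{-\ell-r}.
\]
On $\G(\R)$, the function $W$ is supported on the matrices of negative determinant. If $g\in\SL_2(\R)^3$ is upper triangular with positive diagonal and sends the base point to $(x_j+iy_j)_j$, then $W(\bt(-1)g)$ is a fixed multiple of $\prod_jy_j^{\kappa_j/2}e^{-2\pi ix_j-2\pi y_j}$. We integrate first over $\tau=\sum x_j$, using
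\[
\int_\R(\tau+iY)^{-\ell-r}e^{-2\pi i\tau}d\tau=\frac{(-2\pi i)^{\ell+r}}{\Gamma(\ell+r)}e^{-2\pi Y},
\]
and then over the $y_j$. Up to a non-zero constant independent of $\chi$, we obtain
\[
\chi(-1)\,C_\ell\,\frac{(-2\pi i)^\ell}{\Gamma(\ell)}\,Q([1]).
\]
Since $(-1)^\ell=(-1)^\ww$, this is a fixed non-zero multiple of $\chi(-1)(2\pi)^{-2\ell}\,\Gamma(2\ell-2+r)\prod_i\Gamma(\ell-1+r_i)$. On the other hand, with $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$,
\[
L(m+\tfrac12,\itPi_v,\As)=\Gamma_\C(2\ell-2+r)\prod_i\Gamma_\C(\ell-1+r_i).
\]
The four arguments add up to $2\ell+k_v-5$, and the proposition follows.\qed

\subsection{Proof of Proposition \ref{P:ram}}
\subsubsection{The section and its zeta integral}
For $e\geq0$, let $K(e)$ be the group of matrices in $\SL_2(\OO)$ which are diagonal modulo $\varpi^e$. At a good place we may take $e=0$ and $W'=W^\circ$. At any place we may instead take $W'$ with Kirillov function $\II_{\OO^\times}$, and $e\geq1$ so large that $k\in K(e)$ acts on $W'$ by $\omega_\itPi(k_{22})$. For $e=0$ we read this factor as $1$. Put $W(g)=W'(gJ^{-1})$.

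Let $\tau_0$ gener the ideal $\varpi^{-n}\mathfrak d^{-1}$, where $\mathfrak d$ is the different of $\F_v$. Define
\[
f^\delta(c\,\bt(a)\bn(z_\tau)kJ)=\omega(c)^{-1}\chi(a\tau)\,|a|\,\omega_\itPi(k_{22})^{-1}\qquad(a,c\in\F_v^\times,\ \tau\in\tau_0\oo^\times,\ k\in K(e)),
\]
and $f^\delta=0$ elsewhere. The element $k$ is determined up to left multiplication by $\bn(\varpi^e\OO)$ and by $\bm(u)=u^{-1}\bt(u^2)$ with $u\in\oo^\times$. Both changes leave the formula unaltered. So we obtain $f\in I(\chi)$, and $f^{(s)}$ on replacing $\chi$ by $\chi|\ |^s$. The function $g\mapsto f^\delta(gJ)$ is right invariant under $\bt(\oo^\times)$ and transforms under $K(e)$ by a fixed character. This gives $K_v$, and $K_v=\G(\oo)$ if $e=0$. For a volume $c_v$ independent of $\chi$, equal to $\zeta_{\E_v}(2)^{-1}$ if $e=0$, we have
\[
Z(W,f)=\frac{c_v}{{\rm vol}(\oo^\times)}\int_{\F_v^\times}W'(\bt(a))\,|a|^{-1}\int_{\tau_0\oo^\times}\chi(a\tau)\psi(a\tau)\,d\tau\,d^\times a.
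\]
The inner integral is $\varepsilon(0,\chi^{-1},\psi)\II_{\oo^\times}(a)$. The local $L$-factor is trivial for $n$ large, and for all $n\geq1$ at a good place. This proves (1).

Put $\theta=\omega_\itPi\cdot(\chi\circ\N)$ and $n'=\lceil n/2\rceil$. Consider the part of the support where $kJ\in\bn(\OO)\bm(u)J\bn(z)$, with $u\in\OO^\times$ and $z\in\varpi^e\OO$. There \eqref{E:cell} gives
\begin{equation}\label{E:chart}
f(J\bn(z+y^\flat+\<y\>))=|\tau_0|^2\,\theta(-y)^{-1}\qquad(y\in\tau_0^{-1}\OO^\times).
\end{equation}
These values are $|\tau_0|^{\ell+m}$ times roots of unity. Note also that
\begin{equation}\label{E:lin}
\chi(\N(1+y))=\chi(1+\tr y)\quad\text{is an additive character of }y\in\varpi^{n'}\OO/\varpi^n\OO.
\end{equation}

\subsubsection{The case $e\geq1$}
Take $n_v\geq2e$. Then \eqref{E:chart} covers the whole support, and $y^\flat\in\varpi^e\OO$. So $f=f_\Phi$ with
\[
\Phi(z+\<y\>)=|\tau_0|^2\,\II_{\varpi^e\OO}(z)\,\theta(-y)^{-1}\,\II_{\tau_0^{-1}\OO^\times}(y).
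\]
On the support of $\widehat\Phi$, both $\beta$ and $\varpi^{2n}b$ lie in a fixed lattice. So $|\det B|^{2-\ell}$ lies in $q^{-6n(\ell-2)}$ times a bounded set. By \eqref{E:lin}, $\theta^{-1}$ is a multiple of an additive character on each coset of $\tau_0^{-1}\varpi^{n'}\OO$ in $\tau_0^{-1}\OO^\times$. So $\widehat\Phi$ takes values in $q^{n(\ell+m)-3n-3n'}$ times a bounded set. By \eqref{E:Gauss}, this gives (2).

If $v$ is good, then $\theta$ has conductor exponent $n$ on each field factor of $\E_v$. So $b\in\varpi^{-2n}\OO^\times$ and $\beta\in\varpi^{-e}\OO$ on the support of $\widehat\Phi$, and the section is regular by \eqref{E:det}.

\subsubsection{The case $e=0$}
Now $v$ is good, $n\geq1$ is arbitrary, and $f$ is not supported in the big cell. For $x\in\mathbb P^1(\OO/\varpi^{n+n'})$, let $f_x$ be the part of $f$ on which the lower row of $kJ$ reduces to $x$. Then
\[
f=\sum_xf_x,\qquad\rho(k)f_x=f_{xk^{-1}}\quad(k\in\SL_2(\OO)).
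\]
Let $x_0=(1:0)$, and let $\Phi'$ be the function given by
\[
\Phi'(z+y^\flat+\<y\>)=\II_{\varpi^{n'}\OO}(z)\,\chi(\N y)^{-1}\qquad(y\in\OO^\times),
\]
and equal to zero when $y\notin\OO^\times$. By \eqref{E:chart}, $f_{x_0}$ is a root of unity times $q^{n(\ell+m)}f_{\Phi'(\varpi^{-n}\,\cdot\,)}$. In particular it is a multiple of $\rho(\bt(\varpi^n))f_{\Phi'}$.

The function $\Phi'$ is supported in $\Sym(\oo)$. By \eqref{E:lin}, on each coset of $\varpi^{n'}\Sym(\oo)$ it is a multiple of an additive character trivial on $\varpi^n\Sym(\oo)$. The action of $\Gamma(n')$ on $\Sym(\oo)$ and its automorphy factor are linear modulo $\varpi^n$. Hence $f_{\Phi'}$ and all its $\Sp_6(\oo)$-translates satisfy the hypothesis of Lemma \ref{L:key}, with $M=\Zb$. Therefore
\begin{equation}\label{E:bound}
A^*_{B'}(\rho(k')f_{\Phi'})\in q^{-3n-3-3n(\ell-2)}\,\Zb\qquad(k'\in\Sp_6(\oo),\ \det B'\neq0).
\end{equation}
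Likewise $f_{x_0}$ is fixed by the normal subgroup $\Gamma(2n)$, and hence so is $f$. This gives the support condition in (2).

Let $x=(c:c')$, where $c,c'\in\OO$ are coprime, and write $x=x_0k^{-1}$ with $k_{22}=c$. The Iwasawa decomposition in $\SL_2(\E_v)$ gives
\[
k\,\bt(\varpi^n)=\bn(z)\,\bt(\varpi^n)\,\bm(u)\,k',\qquad k'\in\SL_2(\OO),\qquad u^{-1}\OO=c\OO+\varpi^n\OO.
\]
Put $B'=\varpi^nuBu$. By \eqref{E:torus} we have, up to roots of unity,
\begin{align*}
A_B(f_x)&=q^{n(\ell+m-6)}\,|\N u|^{4-\ell}\,A_{B'}(\rho(k')f_{\Phi'}),\\
A^*_B(f_x)&=q^{n(m-2\ell)}\,|\N u|^{\ell}\,A^*_{B'}(\rho(k')f_{\Phi'}).
\end{align*}

Since $\bn(\OO)$ fixes $f$, we may assume $\beta\in\OO$. Then $A_B^*(f_x)$ is constant on the $\bn(\OO)$-orbit of $x$. The stabilizer of $x$ consists of the $\bn(z)$ with $c^2z\in\varpi^{n+n'}\OO$. So the orbit has
\[
q^{3(n+n')}\big/[\OO:c^2\OO+\varpi^{n+n'}\OO]
\]
elements. As $n'\leq n$, the index in the denominator divides $|\N u|^2$, and hence divides $|\N u|^\ell$. By \eqref{E:bound}, each orbit thus contributes to $A_B^*(f)$ an element of
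\[
q^{n(m-2\ell)+3(n+n')-3n-3-3n(\ell-2)}\,\Zb=q^{n(m-5\ell+6)-3}\,q^{3n'}\,\Zb.
\]
Since $G_v(\eta)$ divides $q^{n'}$, this proves (2).\qed

\subsection{Proof of Proposition \ref{P:eigen}}
If $\mathfrak a\subset\mathfrak a'$, the average of $W_{\mathfrak a'}$ over $\bn^-(\mathfrak a^\vee)$ is $W_{\mathfrak a}$. So for any $f$, the integral $Z(W_{\mathfrak a},f)$ is independent of $\mathfrak a$ as long as $\bn^-(\mathfrak a^\vee)$ fixes $f$. Call its value $Z_\mu(f)$. The diagonal torus permutes the $W_{\mathfrak a}$ up to a character. Hence it acts on $Z_\mu$ by a character, and any compact subgroup of $\bn(\E_v)$ fixes $W_{\mathfrak a}$ when $\mathfrak a$ is large. Thus $Z_\mu$ is $\bn(\E_v)$-invariant, and $T(\phi)=Z_\mu(f_\Phi)$ does not depend on $\mathfrak b$. By \eqref{E:torus}, the torus acts on $b$ through $b\mapsto u^\sharp b/\nu$, which is transitive on $\E_v^\times$. Therefore $T$ is a multiple of integration against a character of $\E_v^\times$.

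To determine $T$, take $\phi$ such that $\check\phi(y)=\int\phi(b)\psi(\tr by)\,db$ also lies in $C_c^\infty(\E_v^\times)$. Then $z$ stays in a compact set in \eqref{E:Z}. For $\mathfrak a$ large, and after a twist by $|\ |^s$ with ${\rm Re}(s)\gg0$, we get
\[
T(\phi)=\omega(-1)\int_{\E_v^\times}\check\phi(y)\lambda(y)\,d^\times y\cdot\int_{|a|\leq R}\chi(a)\mu(a)|a|^{1/2}\psi(-a)\,d^\times a
\]
for any large $R$. By Tate's local functional equation, this equals
\[
\omega(-1)\lambda(-1)\,\gamma_\mu(\chi)^{-1}\int\phi(b)\lambda(b)^{-1}db,
\]
and $\omega(-1)\lambda(-1)=\chi(-1)\mu(-1)$.

It remains to find one such $\phi$ for which the last integral is non-zero for generic $s$. On a field factor $\E_w$ of $\E_v$, take $\lambda\II_{\OO_w^\times}$ if $\lambda$ is ramified there, and $\II_{\OO_w^\times}-q_w\II_{\varpi_w\OO_w^\times}$ otherwise. The formula holds for this $\phi$ and all its translates, which determines both the character and the multiple.\qed

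\end{document}
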